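\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Hr}{\mathbf{H}^{\mathrm{reg}}}
\newcommand{\ep}{\epsilon}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}
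\title{Quiver varieties and the $c$-function: a proof by traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon proved that the $c$-function of the rational Cherednik algebra of $\mu_\ell\wr\mathfrak{S}_n$ is, up to a constant, the value of a Morse function at the fixed points of a cyclic quiver variety, and that the $c$-ordering refines the ordering by attracting sets. We deduce the first statement, with the exact constant, from the identity $\Tr((AB)^2)=\Tr((BA)^2)$. The second then follows from an inequality for Hermitian operators. No Poisson geometry or Morse theory is needed.

We also show that the ordering by attracting sets compares the shifted contents of two multipartitions term by term. This gives short proofs of Gordon's theorem on the $a$-function and of one implication in his comparison with the dominance ordering. An example shows that the other implication is false.
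\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} This paper gives an elementary proof of a theorem of Gordon, \cite{Gor}, which links two ways of ordering the irreducible representations of $G=\mu_\ell\wr\mathfrak{S}_n$. One comes from the rational Cherednik algebra, where it defines the highest weight structure on category $\mathcal{O}$. The other comes from a torus action on a Nakajima quiver variety.

\subsection{The two orderings} The irreducible representations of $G$ are indexed by the set $\mathcal{P}(\ell,n)$ of $\ell$-multipartitions of $n$. A Cherednik parameter $\bh=(h,H_1,\ldots,H_{\ell-1})\in\Q^\ell$ attaches a number $c_\bh(\blambda)$ to each of them, and the \emph{$c$-ordering} puts $\bmu$ below $\blambda$ when $c_\bh(\bmu)>c_\bh(\blambda)$.

The same parameter determines a stability condition
$$\btheta=(-h-H_1-\cdots-H_{\ell-1},H_1,\ldots,H_{\ell-1})$$
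and so a quiver variety $\M_{\btheta}(n)$, with a $\C^*$-action and a Morse function $f_{\btheta}$. When $\btheta$ lies inside a G.I.T. chamber, the Cherednik algebra at $t=0$ labels the fixed points as $x_{\btheta}(\blambda)$, $\blambda\in\mathcal{P}(\ell,n)$. The closures of their attracting sets define the \emph{geometric ordering} $\prec_\bh$. Sections \ref{secRCA} and \ref{secQV} contain all the definitions.

\subsection{}\label{main} Here is the main theorem.
\begin{thm}[Gordon]
Let $\btheta$ lie in the interior of a G.I.T. chamber, and put
$$C(\bh)=\ell\binom n2h-n\sum_{r=1}^{\ell-1}(H_1+\cdots+H_r).$$
\begin{enumerate}
\item[(i)] For every $\blambda\in\mathcal{P}(\ell,n)$ we have $f_{\btheta}(x_{\btheta}(\blambda))=c_\bh(\blambda)+C(\bh)$.
\item[(ii)] If $\bmu\prec_\bh\blambda$ then $c_\bh(\bmu)>c_\bh(\blambda)$.
\end{enumerate}
\end{thm}
This is \cite[Theorem 1.6]{Gor}. The constant is omitted from that statement, and it is left undetermined in the precise version, \cite[Lemma 5.3]{Gor}.

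\subsection{The proof} A linear change of variables turns $f_{\btheta}$ into $2\re\Tr(AB)$, where $A$ and $B$ are two generators of the Cherednik algebra acting on part of a simple module. Their commutator is scalar at each vertex of the quiver, apart from a multiple of the symmetrising idempotent $e$, which has rank one. Substituting this into $\Tr((AB)^2)=\Tr((BA)^2)$ expresses $\Tr(AB)$ through the single matrix entry $eBAe$. That entry is a multiple of the Euler element, whose value is the $c$-function. This proves (i). For (ii) we show that $f_{\btheta}$ increases along real orbits, which comes down to the inequality $s(\exp(2s)-1)\geq0$.

\subsection{Earlier proofs} The change of variables and the use of the Euler element are both taken from \cite{Gor}. There the two functions are identified as Hamiltonians of the same vector field. This requires the Poisson bracket obtained by deforming the parameter $t$, the theorem of \cite{EG} and \cite{Mar} that the Etingof--Ginzburg map is Poisson up to a scalar, and the value of that scalar. Lemma \ref{trace} replaces these three inputs, and the Etingof--Ginzburg map enters our proof only as the definition of the labelling.

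Part (ii) is proved in \cite[5.4]{Gor} by gradient flows, followed by a perturbation of $\bh$ to make the inequality strict. The perturbation assumes that $c_\bh$ generically separates multipartitions, which fails already for the partitions $(4,1,1)$ and $(3,3)$. We obtain strictness directly. The monotonicity of a moment map is of course classical, and our proof of it is a form of the convexity argument of Kempf and Ness, \cite{KN}.

The closest later work is that of Przezdziecki, \cite{Prz}. He constructs all the fixed points as explicit matrices and identifies their labels using the Dunkl--Opdam subalgebra; part (i) can also be extracted from his results. Losev, \cite{Los}, relates lowest weights to moment maps for general symplectic resolutions by means of quantisation. Neither method is used here.

\subsection{Dominance and the $a$-function} Two further theorems are announced in the introduction of \cite{Gor}. We treat both by refining Theorem \ref{main}(ii). Up to normalisation, $c_\bh(\blambda)$ is the sum of the \emph{shifted contents} $\gamma_1(\blambda)\geq\cdots\geq\gamma_n(\blambda)$ of the nodes of $\blambda$, see \ref{cdef}.
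\begin{thm}
Let $\btheta$ lie in the interior of a G.I.T. chamber. If $\bmu\prec_\bh\blambda$ then $\gamma_i(\bmu)\geq\gamma_i(\blambda)$ for all $i$.
\end{thm}
From this and a closed formula for Jacon's $a$-function we recover \cite[Theorem 1.10]{Gor}: the $a$-function is linear on G.I.T. chambers, and the $a$-ordering refines $\prec_\bh$.

The remaining statement, \cite[Theorem 1.8]{Gor}, says that $\prec_\bh$ coincides with the dominance ordering on partitions with a suitable $\ell$-core. Przezdziecki pointed out an error in its proof, and showed that geometric relations imply dominance relations, \cite{Prz}. We reprove this in \ref{dom}. The converse is false, as we show in \ref{example}. We do not determine $\prec_\bh$ exactly.

The ordering by shifted contents is, apart from a rule for ties, due to Dunkl and Griffeth, \cite{DG}. Korb, \cite{Korb}, has compared it with a geometric ordering on Gieseker varieties. Its combinatorial links with dominance and with the $a$-function are known, see \cite{DG}, \cite{CGG}, \cite[5.5.16]{GJ} and \cite{Lib}; we include the short arguments that we need.

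\subsection{Organisation} Sections \ref{secRCA} and \ref{secQV} fix conventions and recall the results that are needed to state Theorem \ref{main}. Its proof is Section \ref{secproof}. The last two sections, on dominance and on the $a$-function, are not used in that proof.

\subsection{Notation} The integers $\ell,n\geq1$ are fixed, and $\eta=\exp(2\pi\sqrt{-1}/\ell)$. We put $t_+=\max(t,0)$. As in \cite{Gor}, the sign $\doteq$ joins two functions of $\blambda\in\mathcal{P}(\ell,n)$ whose difference is constant.

\section{Rational Cherednik algebras and the $c$-function}\label{secRCA}

\subsection{The group} We write $s_{ij}\in G$ for the transpositions and $\sigma_1,\ldots,\sigma_n$ for the generators of $\mu_\ell^n$. Let $G'$ be the subgroup generated by the $s_{ij}$ and $\sigma_i$ with $i,j\geq2$. Let $\mathcal{S}$ be the set of the $\ell\binom n2$ reflections $s_{ij}\sigma_i^k\sigma_j^{-k}$. We use the idempotents
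$$e=\frac1{|G|}\sum_{g\in G}g,\qquad \ep_{i,r}=\frac1\ell\sum_{k=0}^{\ell-1}\eta^{-kr}\sigma_i^k\quad(r\in\Z/\ell\Z).$$

Let $\blambda=(\lambda^{(1)},\ldots,\lambda^{(\ell)})\in\mathcal{P}(\ell,n)$. For a node $b$ in row $i$ and column $j$ of $\lambda^{(r+1)}$, set $r(b)=r$ and $\cont(b)=j-i$. The irreducible representation $E_{\blambda}$ is induced from the outer tensor product of the Specht modules of the $\lambda^{(r+1)}$, with the $\sigma_i$ of the corresponding block acting by $\eta^r$. On $E_{\blambda}$ we have
\begin{equation}\label{central}
\sum_{i}\ep_{i,r}=|\lambda^{(r+1)}|,\qquad \sum_{s\in\mathcal{S}}s=\ell\sum_{b\in\blambda}\cont(b).
\end{equation}
Indeed both elements are central, so they can be evaluated on the inducing subspace. There the second is $\ell$ times the sum of the transpositions in the Young subgroup, and Frobenius's formula applies.

\subsection{The $c$-function}\label{cdef} Put $H_0=-(H_1+\cdots+H_{\ell-1})$, and $\kappa_r=H_1+\cdots+H_r$ for $0\leq r<\ell$. Then $\kappa_0=0$, and $\kappa_r-\kappa_{r-1}=H_r$ for all $r\in\Z/\ell\Z$. The \emph{shifted content} of a node is $\gamma(b)=\kappa_{r(b)}+h\cont(b)$. In this notation the function of \cite[2.5]{Gor} is
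$$c_\bh(\blambda)=\ell\sum_{b\in\blambda}\gamma(b)-\ell\binom n2h.$$

\subsection{The algebra at $t=0$} The algebra $H_{0,\bh}$ is generated by $G$, by commuting elements $X_1,\ldots,X_n$ and by commuting elements $Y_1,\ldots,Y_n$. Conjugation by $\mathfrak{S}_n$ permutes each family. Conjugation by $\sigma_i$ multiplies $X_i$ by $\eta^{-1}$ and $Y_i$ by $\eta$, and fixes the other $X_j$ and $Y_j$. The remaining relations are
\begin{equation}\label{rels}
\begin{aligned}
{}[Y_i,X_i]&=h\sum_{j\neq i}\sum_{k=0}^{\ell-1}s_{ij}\sigma_i^k\sigma_j^{-k}+\ell\sum_rH_r\ep_{i,r},\\
[Y_i,X_j]&=-h\sum_{k=0}^{\ell-1}\eta^ks_{ij}\sigma_i^k\sigma_j^{-k}\qquad(i\neq j).
\end{aligned}
\end{equation}
Let $\Delta(\blambda)=\C[X_1,\ldots,X_n]\otimes E_{\blambda}$ be the module induced from $E_{\blambda}$ with the $Y_i$ acting by zero. Factoring out the $G$-invariant polynomials in the $X_i$ without constant term gives the \emph{baby Verma module} $M(\blambda)$. It has a simple head $L_\bh(\blambda)$, and all three modules are graded with $\deg X_i=1$ and $\deg Y_i=-1$, \cite[Proposition 4.3]{baby}.

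\subsection{The Euler element}\label{euler} The next lemma is standard, see \cite[3.1]{GGOR}. We check it in order to fix the signs.
\begin{lem}
The element $\mathbf{z}=\sum_iX_iY_i+h\sum_{s\in\mathcal{S}}(s-1)+\ell\sum_{i,r}\kappa_r\ep_{i,r}$ acts on $L_\bh(\blambda)$ by $c_\bh(\blambda)$. Consequently $n\,eX_1Y_1e=c_\bh(\blambda)e$ on $L_\bh(\blambda)$.
\end{lem}
\begin{proof}
If $s=s_{ij}\sigma_i^k\sigma_j^{-k}$ then $sX_j=\eta^kX_is$. Hence \eqref{rels} gives
$$\Big[\sum_iX_iY_i,X_j\Big]=-h\sum_{s\in\mathcal{S}}[s,X_j]+\ell X_j\sum_rH_r\ep_{j,r}.$$
Since $\ep_{j,r}X_j=X_j\ep_{j,r+1}$, we also have $[\sum_r\kappa_r\ep_{j,r},X_j]=-X_j\sum_rH_r\ep_{j,r}$. So $\mathbf{z}$ commutes with every $X_j$. By \eqref{central} it acts by $c_\bh(\blambda)$ on $E_{\blambda}$, and therefore on all of $\Delta(\blambda)$. Finally $e\mathbf{z}e=\sum_ieX_iY_ie=n\,eX_1Y_1e$.
\end{proof}

\section{Quiver varieties}\label{secQV}

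\subsection{} Let $V=\bigoplus_{r\in\Z/\ell\Z}V_r$ be an orthogonal sum of Hermitian spaces, with dimension vector $\bd$. Let $R$ be the space of quadruples $(\bX,\bY;v,w)$, where $\bX$ and $\bY$ are endomorphisms of $V$ with $\bX V_r\subseteq V_{r+1}$ and $\bY V_r\subseteq V_{r-1}$, and where $v\in V_0$ and $w\in V_0^*$. It has the Hermitian form given by $\|\bX\|^2=\Tr(\bX\bX^\dag)$ and so on. The group $\bG=\prod GL(V_r)$ and its unitary subgroup $\bU$ act by change of basis. They commute with the $\C^*$-action $z\circ(\bX,\bY;v,w)=(z\bX,z^{-1}\bY;v,w)$. Put
$$\mu_\C=[\bX,\bY]+vw,\qquad \mu_\R=[\bX,\bX^\dag]+[\bY,\bY^\dag]+vv^\dag-w^\dag w,\qquad f=\|\bX\|^2-\|\bY\|^2.$$
(We have dropped the usual factor $\sqrt{-1}/2$ from $\mu_\R$.)

We regard $\bpsi\in\Q^\ell$ as the operator which is $\psi_r$ on $V_r$, and we set $N_{\bpsi}=\mu_\C^{-1}(0)\cap\mu_\R^{-1}(\bpsi)$. By \cite[Section 6]{King} the space $\M_{\bpsi}(\bd)=N_{\bpsi}/\bU$ is the G.I.T. quotient of $\mu_\C^{-1}(0)$ by $\bG$ for the stability condition $\bpsi$. This makes it a $\C^*$-variety. The Morse function $f_{\bpsi}$ is induced by the restriction of $f$ to $N_{\bpsi}$. Likewise $(\mu_\C^{-1}(\bpsi)\cap\mu_\R^{-1}(0))/\bU$ is the affine quotient $\mathcal{X}_{\bpsi}(\bd)=\mu_\C^{-1}(\bpsi)/\!/\bG$. For $\bd=n\delta=(n,\ldots,n)$ we write $\M_{\bpsi}(n)$ and $\mathcal{X}_{\bpsi}(n)$.

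\subsection{G.I.T. chambers}\label{chambers} As in \cite[4.4]{Gor}, the G.I.T. chambers are cut out by the hyperplanes
\begin{equation}\label{walls}
h=0\qquad\text{and}\qquad \kappa_r-\kappa_{r'}=mh\quad(r\neq r',\ m\in\Z,\ |m|\leq n-1).
\end{equation}
Let $\Hr$ be their complement. \emph{From now on $\bh\in\Hr$ and $\btheta=(H_0-h,H_1,\ldots,H_{\ell-1})$.}

A point of $N_{\bpsi}$ with non-trivial stabiliser in $\bU$ has an unframed direct summand whose dimension vector is a positive affine root $\alpha$ with $\bpsi\cdot\alpha=0$, \cite[Theorem 2.8 and its proof]{Nak}. For $\bpsi=\btheta$ and $\bd=n\delta$, avoiding \eqref{walls} leaves only $\alpha=n\delta-\beta$ with $\beta$ a positive root vanishing at the vertex $0$. Taking the trace of $\mu_\R$ on the complementary summand then gives $\btheta\cdot\beta=0$, which is also excluded. So $\bU$ acts freely, and $\M_{\btheta}(n)$ is the smooth quotient of the stable locus $\bG\cdot N_{\btheta}$ by a free action of $\bG$. This locus depends only on the chamber.

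\subsection{Rotation}\label{rotate} The hyper-K\"ahler rotation of \cite[3.7]{Gor} is the real-linear map
$$\Psi(\bX,\bY;v,w)=-\frac{\sqrt{-1}}{\sqrt2}\,(\bX+\bY^\dag,\ \bY-\bX^\dag;\ v+w^\dag,\ w-v^\dag).$$
It commutes with $\bU$ and with $U(1)\subset\C^*$. Expanding gives $\mu_\C\circ\Psi=\frac12(\mu_\R-\mu_\C+\mu_\C^\dag)$ and $\mu_\R\circ\Psi=\mu_\C+\mu_\C^\dag$. Thus $\Psi$ identifies $\M_{\btheta}(n)$ with $\mathcal{X}_{\btheta/2}(n)$ and matches their fixed points.

\subsection{Labelling the fixed points}\label{EGmap} Let $L$ be an $H_{0,\bh}$-module which is isomorphic to $\C G$ as a $G$-module. Put
$$V=L^{G'},\qquad V_r=\ep_{1,r}V,\qquad A=\tfrac1\ell Y_1|_V,\qquad B=X_1|_V.$$
Each $V_r$ has dimension $n$, and $e$ acts on $V$ as a rank one idempotent supported on $V_0$. With $s_{11}=1$, the elements $s_{1j}\sigma_1^k$ represent the cosets $G/G'$. So on $V$ we have $\sum_{j\neq1}\sum_ks_{1j}\sigma_1^k\sigma_j^{-k}=\ell ne-\ell\ep_{1,0}$, and \eqref{rels} becomes
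\begin{equation}\label{CM}
[A,B]=\btheta+nhe.
\end{equation}
Writing $-nhe=vw$ we obtain a point $(A,B;v,w)$ of $\mathcal{X}_{\btheta}(n)$. This is the Etingof--Ginzburg map.

The labelling rests on the following facts, which hold for $\bh\in\Hr$. The simple $H_{0,\bh}$-modules are determined by their central characters, each is isomorphic to $\C G$ as a $G$-module, and the map above is a bijection from their isomorphism classes to $\mathcal{X}_{\btheta}(n)$. See \cite[Theorems 1.7 and 11.16]{EG} and \cite[Theorem 7.4]{Mar}, or \cite{CBH} for $n=1$. The modules $L_\bh(\blambda)$ are pairwise non-isomorphic and give exactly the fixed points, \cite[Sections 4 and 5]{baby}.

By definition, $x_{\btheta}(\blambda)$ is the point of $\M_{\btheta}(n)$ whose image under $\Psi$ corresponds to $L_{\bh/2}(\blambda)$.

\subsection{Geometric ordering}\label{geom} The attracting set $\ZZ^o_{\blambda}=\{x:\lim_{z\to0}z\circ x=x_{\btheta}(\blambda)\}$ is a locally closed subvariety of $\M_{\btheta}(n)$, \cite[Theorem 4.1]{BB}. Its closure $\ZZ_{\blambda}$ is therefore the same in the Zariski and the classical topology. The ordering $\prec_\bh$ is generated by the relations $\bmu\prec_\bh\blambda$ for $\bmu\neq\blambda$ with $\ZZ_{\blambda}\cap\ZZ^o_{\bmu}\neq\emptyset$. As $\ZZ_{\blambda}$ is closed and $\C^*$-stable, the last condition just says that $x_{\btheta}(\bmu)\in\ZZ_{\blambda}$.

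\section{The $c$-function, by traces}\label{secproof}

\subsection{A trace identity}\label{trace} The whole of Theorem \ref{main}(i) rests on one consequence of \eqref{CM}.
\begin{lem}
In the notation of \ref{EGmap} we have $\Tr(AB)=\ell n\Tr(eBA)+C(\bh)$.
\end{lem}
\begin{proof}
For $r\in\Z/\ell\Z$ put $T_r=\Tr(BA|_{V_r})=\Tr(AB|_{V_{r+1}})$. Taking the trace of \eqref{CM} on $V_r$, and its trace against $e$, gives
$$T_{r-1}-T_r=nH_r,\qquad \Tr(eAB)=\Tr(eBA)+H_0+(n-1)h.$$
In particular $T_r=T_0-n\kappa_r$, and $\sum_rH_r(T_{r-1}+T_r)=\frac1n\sum_r(T_{r-1}^2-T_r^2)=0$. Hence
\begin{align*}
0=\Tr\big((AB)^2-(BA)^2\big)&=\Tr\big((\btheta+nhe)(AB+BA)\big)\\
&=-h(T_{-1}+T_0)+nh\Tr(eAB+eBA)\\
&=h\big(-2T_0+2n\Tr(eBA)+n(n-1)h\big).
\end{align*}
Since $h\neq0$ we get $T_r=n\Tr(eBA)+\binom n2h-n\kappa_r$. Now sum over $r$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)} Let $(\bX,\bY;v,w)\in N_{\btheta}$ represent $x_{\btheta}(\blambda)$, and let $A,B$ be the operators attached to $L_{\bh/2}(\blambda)$. The trace of $AB$ is unchanged by change of basis, so the definition of $\Psi$ gives
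$$2\re\Tr(AB)=-\re\Tr\big((\bX+\bY^\dag)(\bY-\bX^\dag)\big)=\|\bX\|^2-\|\bY\|^2=f_{\btheta}(x_{\btheta}(\blambda)).$$
On the other hand $\ell BA=X_1Y_1$, so Lemmas \ref{trace} and \ref{euler} give $\Tr(AB)=c_{\bh/2}(\blambda)+C(\bh/2)$. Both terms are real and linear in $\bh$. \qed

\subsection{Real orbits}\label{mono}
\begin{lem}
If $x\in\M_{\btheta}(n)$ is not a fixed point and $t>0$, then $f_{\btheta}(\exp(t)\circ x)>f_{\btheta}(x)$.
\end{lem}
\begin{proof}
Let $p,p'\in N_{\btheta}$ represent $x$ and $\exp(t)\circ x$. Then $p'=g\cdot(\exp(t)\circ p)$ for some $g\in\bG$. By the polar decomposition we may change $p'$ within its $\bU$-orbit so that $g=\exp(a)$ with $a$ Hermitian. Thus $p'=\exp(\xi)p$, where $\xi$ is the Hermitian operator
$$\xi(\bX,\bY;v,w)=(t\bX+[a,\bX],\ -t\bY+[a,\bY];\ av,\ -wa)$$
on $R$. For every $u\in R$ we have $\langle\xi u,u\rangle=tf(u)+\Tr(a\mu_\R(u))$. Write $p=\sum_sp_s$ with $\xi p_s=sp_s$. Since $\mu_\R(p)=\mu_\R(p')$,
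$$t\big(f(p')-f(p)\big)=\langle\xi p',p'\rangle-\langle\xi p,p\rangle=\sum_ss\big(\exp(2s)-1\big)\|p_s\|^2.$$
This is positive unless $\xi p=0$. In that case $x$ is fixed by $\R_{>0}$, and hence by its Zariski closure $\C^*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)} We may assume that $\bmu\neq\blambda$ and $x_{\btheta}(\bmu)\in\ZZ_{\blambda}$. Put $x=x_{\btheta}(\blambda)$. Choose a compact neighbourhood $K$ of $x$ in $\ZZ^o_{\blambda}$, and let $\partial K$ be its boundary in $\ZZ^o_{\blambda}$. By Lemma \ref{mono} we have $f_{\btheta}>f_{\btheta}(x)$ on $\ZZ^o_{\blambda}\setminus\{x\}$. So there is $\varepsilon>0$ with $f_{\btheta}\geq f_{\btheta}(x)+\varepsilon$ on $\partial K$.

If $y\in\ZZ^o_{\blambda}\setminus K$, the path $\exp(-t)\circ y$ meets $\partial K$ on its way to $x$. By the lemma the same bound holds at $y$. Now $K$ is closed in $\M_{\btheta}(n)$ and does not contain $x_{\btheta}(\bmu)$, so $x_{\btheta}(\bmu)$ is a limit of such points $y$. Hence $f_{\btheta}(x_{\btheta}(\bmu))\geq f_{\btheta}(x)+\varepsilon$, and (i) gives $c_\bh(\bmu)>c_\bh(\blambda)$. \qed

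\section{Combinatorics of the geometric ordering}

\subsection{Weights at a fixed point}\label{weights} Let $p\in R$ represent a fixed point $x$ of a quotient on which the action of $\bG$ is free. There is a unique homomorphism $\rho:\C^*\to\bG$ with $z\circ p=\rho(z)\cdot p$. Equivalently, there is a unique grading $V=\bigoplus_{k\in\Z}V^k$, compatible with the $V_r$, for which $\bX,\bY,v,w$ have degrees $1,-1,0,0$. By uniqueness $\rho(\eta)$ is $\eta^r$ on $V_r$, so $V^k\subseteq V_{k\bmod\ell}$. We put $d_k(x)=\dim V^k$. These numbers are unchanged by $\Psi$, since it commutes with $U(1)\times\bU$.

They were computed in \cite{Prz}, where Kerov's $q$-hook formula is obtained as a consequence. It is quicker to argue in the opposite direction. The formula, \cite{Ker} and \cite{CS}, states that for a partition $\nu$
\begin{equation}\label{kerov}
\sum_{\nu'}\frac{s_{\nu'}(1,q,q^2,\ldots)}{s_{\nu}(1,q,q^2,\ldots)}=(1-q)\sum_{b\in\nu}q^{\cont(b)},
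\end{equation}
where $s_\nu$ is the Schur function and $\nu'$ runs over the partitions obtained by removing a node from $\nu$.

\begin{prop}
Put $k(b)=r(b)-\ell\cont(b)$. Then $d_k(x_{\btheta}(\blambda))=\#\{b\in\blambda:k(b)-\ell<k\leq k(b)\}$.
\end{prop}
\begin{proof}
Let $L=L_{\bh/2}(\blambda)$ and write $\ch$ for graded dimension. The grading of $V=L^{G'}$ described above is the negative of the one inherited from $L$, shifted so that the line $L^G$ has degree zero. So $\sum_kd_kq^{-k}=\ch L^{G'}/\ch L^G$.

The module $M(\blambda)$ is indecomposable, so its composition factors share a central character and are all shifts of $L$. Moreover $\Delta(\blambda)\cong\C[X_1,\ldots,X_n]^G\otimes M(\blambda)$ as graded $G$-modules. We may therefore replace $L$ by $\Delta(\blambda)$ in the ratio. Frobenius reciprocity and the branching rule give
$$\ch\Delta(\blambda)^G=S_{\blambda}:=\prod_{r=0}^{\ell-1}s_{\lambda^{(r+1)}}(q^r,q^{r+\ell},q^{r+2\ell},\ldots),\qquad \ch\Delta(\blambda)^{G'}=\frac1{1-q}\sum_{\blambda'}S_{\blambda'},$$
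where $\blambda'$ runs over the multipartitions obtained by removing a node. Applying \eqref{kerov} to each component, with $q^\ell$ in place of $q$, we find $\sum_kd_kq^{-k}=(1+q+\cdots+q^{\ell-1})\sum_bq^{-k(b)}$.
\end{proof}
The numbers $d_k$ do not involve $\bh$. They determine the multiset of pairs $(r(b),\cont(b))$, and hence $\blambda$. So the labelling, and with it $\prec_\bh$, is constant on each G.I.T. chamber.

\subsection{Reflection functors}\label{reflect} Let $F:\Z\to\Q$ be injective, with $F_{k+\ell}=F_k-h$. Then $\psi_k=F_k-F_{k-1}$ depends only on $k$ modulo $\ell$, and defines a stability condition $\bpsi$ which is orthogonal to no affine root. For $\ell\geq2$ the simple reflection at the vertex $r$ exchanges $F_{k-1}$ and $F_k$ for all $k\equiv r$; call the new stability condition $\bpsi'$. The affine Weyl group is transitive on alcoves, so finitely many reflections make $F$ monotone. For $\ell=1$ it is monotone already.

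We use the following result of \cite[Sections 3 and 4]{NakR} and \cite[Section 3]{Maf}. There is an isomorphism $\M_{\bpsi}(\bd)\cong\M_{\bpsi'}(\bd')$ which leaves a representation unchanged away from the vertex $r$. If $\psi_r>0$ it replaces $V_r$ by the kernel of the surjection $V_{r-1}\oplus V_{r+1}\oplus\C^{\delta_{r0}}\to V_r$ formed from the incoming arrows. If $\psi_r<0$ it replaces $V_r$ by the cokernel of the injection formed from the outgoing arrows. By construction it is $\C^*$-equivariant, and at a fixed point it replaces $d_k$, for $k\equiv r$, by $d_{k-1}+d_{k+1}-d_k+\delta_{k0}$.

For fixed points $x,x'$ of $\M_{\bpsi}(\bd)$ put $m_k=d_k(x')-d_k(x)$ and $g_k=q^{F_k}-q^{F_{k-1}}$, and define
$$D(x,x')=\sum_km_kg_k=\sum_k(m_k-m_{k+1})q^{F_k}$$
in the group ring $\Z[q^{\Q}]$. A reflection exchanges $m_{k-1}-m_k$ with $m_k-m_{k+1}$ exactly when it exchanges $F_{k-1}$ with $F_k$. Therefore \emph{reflections preserve $D(x,x')$}.

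\subsection{Shifted contents}\label{nodes} We can now prove the second theorem of the introduction. The reduction to a stability condition of constant sign follows \cite[Section 7]{Gor}, where it is credited to Haiman. The last step adapts the familiar comparison of initial ideals on a Hilbert scheme.
\begin{thm}
If $\bmu\prec_\bh\blambda$ then $\gamma_i(\bmu)\geq\gamma_i(\blambda)$ for $1\leq i\leq n$.
\end{thm}
\begin{proof}
We may assume that $x'=x_{\btheta}(\bmu)$ lies in the closure of the attracting set of $x=x_{\btheta}(\blambda)$. Take $F_{r+\ell j}=\kappa_r-jh$ for $0\leq r<\ell$, so that $\bpsi=\btheta$ and $F_{k(b)}=\gamma(b)$. The hypothesis is constant on the chamber and the conclusion is a closed condition on $\bh$. So we may perturb $\bh$ to make $F$ injective. By Proposition \ref{weights} the sum defining $D$ telescopes:
\begin{equation}\label{D}
D(x,x')=(1-q^h)\Big(\sum_{b\in\bmu}q^{\gamma(b)}-\sum_{b\in\blambda}q^{\gamma(b)}\Big).
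\end{equation}
Now apply reflections until $F$ is monotone, keeping the names $x$ and $x'$. This preserves \eqref{D} and the closure relation.

Suppose that $h<0$, so that every $\psi_r$ is positive. Then $v$ generates $V$ under $\bX$ and $\bY$. Indeed, on $N_{\bpsi}$ the orthogonal projection $\Pi$ onto the complement of the subspace generated by $v$ satisfies $\Tr(\Pi\bpsi)=\Tr(\Pi\mu_\R)\leq0$.

Fix a vertex $r$. Choose words $u_i$ in $\bX,\bY$ such that the vectors $u_iv$ form a basis of $V_r$ at $x$, and words $u_i'$ which do the same at $x'$. With $\deg\bX=1$ and $\deg\bY=-1$, their degrees list the weights of $V_r$ at $x$ and at $x'$. Being a basis is an open and $\C^*$-invariant condition. Hence the first family is a basis on the whole attracting set of $x$, and the second is a basis at some point $y$ of that set. Write $u_i'v=\sum_jt_{ij}u_jv$. Then
$$t_{ij}(z\circ y)=z^{\deg u_i'-\deg u_j}\,t_{ij}(y)$$
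has a limit as $z\to0$, so $t_{ij}(y)\neq0$ forces $\deg u_i'\geq\deg u_j$. A non-zero term of $\det(t_{ij}(y))$ therefore matches the weights $k$ of $V_r$ at $x$ bijectively with weights $k'\in k+\ell\Z_{\geq0}$ at $x'$. It follows that $D(x,x')$ is a sum of terms $g_k-g_{k-\ell}=(1-q^h)g_k$.

If $h>0$ then every $\psi_r$ is negative and, dually, the covectors $wu$ span $V^*$. At a fixed point $wu$ is supported on $V^{-\deg u}$. The same argument now gives $k'\in k-\ell\Z_{\geq0}$, so $D(x,x')$ is a sum of terms $-(1-q^h)g_k$.

The function $F$ is increasing in the first case and decreasing in the second. Cancelling $1-q^h$, we see in both cases that the bracket in \eqref{D} is a sum of binomials $q^a-q^{a'}$ with $a>a'$. So for every $t$, the multipartition $\bmu$ has at least as many nodes with $\gamma(b)\geq t$ as $\blambda$ has.
\end{proof}

\subsection{Dominance}\label{dom} Put $\nu^{(r)}=\lambda^{(r)}$ if $h>0$ and $\nu^{(r)}={}^t\lambda^{(r)}$ if $h<0$. For $n\leq N\leq\infty$ let $\beta_1(\blambda)\geq\beta_2(\blambda)\geq\cdots$ list the numbers
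$$\kappa_r+|h|\big(\nu^{(r+1)}_u-u\big)\qquad(0\leq r<\ell,\ 1\leq u\leq N).$$
Adding a node $b$ to a multipartition replaces an entry $\gamma(b)-|h|$ of this list by $\gamma(b)$. So for any function $\Phi$ for which the sums are finite,
\begin{equation}\label{beads}
\sum_j\Phi(\beta_j(\blambda))\doteq\sum_{b\in\blambda}\big(\Phi(\gamma(b))-\Phi(\gamma(b)-|h|)\big).
\end{equation}
\begin{cor}
If $\bmu\prec_\bh\blambda$ then $\beta_1(\blambda)+\cdots+\beta_i(\blambda)\leq\beta_1(\bmu)+\cdots+\beta_i(\bmu)$ for all $i$.
\end{cor}
\begin{proof}
For $\Phi(\beta)=(\beta-t)_+$ the summand on the right of \eqref{beads} is a non-decreasing function of $\gamma(b)$. So Theorem \ref{nodes} gives $\sum_j(\beta_j(\blambda)-t)_+\leq\sum_j(\beta_j(\bmu)-t)_+$ for all $t$. Now use $\beta_1+\cdots+\beta_i=\min_t\big(it+\sum_j(\beta_j-t)_+\big)$.
\end{proof}

Every chamber contains the barycentre of an alcove, that is, a parameter with $|h|=1$ for which the $\ell\kappa_r$ are integers, distinct modulo $\ell$. For such a parameter and $N=\infty$, the integers $\ell\beta_j(\blambda)$ are the $\beta$-numbers of a partition $\tau(\blambda)$, whose $\ell$-core does not depend on $\blambda$. These maps $\tau$ are the bijections of \cite[7.12]{Gor}. For instance, if $h=-1$ and $H_r=s_{r+1}-s_r+1/\ell$, then the numbers $\ell\beta_j(\blambda)+\ell s_1+1$ are those which define $\tau_{\mathbf{s}}({}^t\blambda)$ in \cite[6.2]{Gor}. Since $\prec_\bh$ is constant on the chamber, the corollary gives
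\begin{equation}\label{imp}
\bmu\prec_\bh\blambda\quad\Longrightarrow\quad\tau(\blambda)\lhd\tau(\bmu).
\end{equation}

\subsection{Example: the converse fails}\label{example} Take $\ell=6$, $n=3$ and $\btheta=\frac16(1,\ldots,1)$, so that $h=-1$ and $\kappa_r=r/6$. Let
$$\blambda=((1),\emptyset,\emptyset,(1),(1),\emptyset),\qquad \bmu=(\emptyset,(1),(1),\emptyset,\emptyset,(1)).$$
The numbers $6\beta_j$ are $4,3,0,-1,-4,-5$ for $\blambda$ and $5,2,1,-2,-3,-6$ for $\bmu$, followed in each case by $-7,-8,\ldots$. Thus
$$\tau(\blambda)=(5,5,3,3,1,1)\lhd(6,4,4,2,2)=\tau(\bmu).$$
But $\gamma_2(\bmu)=\frac26<\frac36=\gamma_2(\blambda)$, so $\bmu\not\prec_\bh\blambda$. Hence \eqref{imp} cannot be improved to the equivalence stated in \cite[Theorems 1.8 and 7.12]{Gor}.

One can also see this without Theorem \ref{nodes}. The difference $c_\bh(\bmu)-c_\bh(\blambda)=6(H_1-H_3+H_5)$ is negative at the point $\btheta=\frac1{10}(1,1,1,5,1,1)$ of the same chamber, so Theorem \ref{main}(ii) rules out $\bmu\prec_\bh\blambda$. Liboz, \cite{Lib}, has used the variation of the $a$-function across an alcove in the same way to exclude geometric relations.

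\section{The $a$-function}

\subsection{A closed formula}\label{aform} For finite $N\geq n$, and with $\beta_j=\beta_j(\blambda)$ as in \ref{dom}, put
$$a^N(\blambda)=\sum_{i<j}\min(\beta_i,\beta_j)-\sum_{b\in\blambda}\sum_{r=0}^{\ell-1}\min(\gamma(b)+N|h|,\kappa_r),$$
and let $a_\bh(\blambda)=a^n(\blambda)-a^n(((n),\emptyset,\ldots,\emptyset))$. For $h>0$ this is Jacon's $a$-function as defined in \cite[9.1]{Gor}, since the numbers $B_u^{(i)}$ used there are our $\beta_j+nh$.
\begin{lem}
For every finite $N\geq n$ we have
$$a^N(\blambda)\doteq\frac12\sum_{b,b'\in\blambda}\big(|h|-|\gamma(b)-\gamma(b')|\big)_+-\sum_{b\in\blambda}\sum_{r=0}^{\ell-1}\min(\gamma(b),\kappa_r).$$
\end{lem}
\begin{proof}
Define a symmetric bilinear form on $\Z[q^\Q]$ by $(q^a,q^{a'})=\min(a,a')$. Put $\partial_b=q^{\gamma(b)}-q^{\gamma(b)-|h|}$ and
$$P=\sum_jq^{\beta_j}=\sum_r\sum_{u=1}^Nq^{\kappa_r-u|h|}+\sum_b\partial_b.$$
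As $\sum_j\beta_j$ does not depend on $\blambda$, we have $\sum_{i<j}\min(\beta_i,\beta_j)\doteq\frac12(P,P)$. Now
$$(\partial_b,\partial_{b'})=\big(|h|-|\gamma(b)-\gamma(b')|\big)_+$$
and
$$(\partial_b,q^{\kappa_r-u|h|})=\min(\gamma(b)+u|h|,\kappa_r)-\min(\gamma(b)+(u-1)|h|,\kappa_r).$$
The sum over $u$ telescopes, and the lemma follows.
\end{proof}

\subsection{} We finish with \cite[Theorem 1.10]{Gor}.
\begin{thm}
For each $\blambda$, the function $\bh\mapsto a_\bh(\blambda)$ is linear on every G.I.T. chamber. If $\bmu\prec_\bh\blambda$ then $a_\bh(\bmu)<a_\bh(\blambda)$.
\end{thm}
\begin{proof}
Fix the sign of $h$. The terms in Lemma \ref{aform} with $r(b)=r(b')$, or with $r(b)=r$, are linear. The others can change slope only where $\gamma(b)-\gamma(b')\in\{0,\pm h\}$ or $\gamma(b)=\kappa_r$. Nodes in different components satisfy $|\cont(b)|+|\cont(b')|\leq n-2$, and every node satisfies $|\cont(b)|\leq n-1$. So all these hyperplanes occur in \eqref{walls}, which proves linearity.

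The right hand side in Lemma \ref{aform} does not depend on $N$, so $a_\bh\doteq a^N$ for all $N\geq n$. Take $N$ so large that $\gamma(b)+N|h|\geq\kappa_r$ for all possible $b$ and $r$. Since $\sum_j\beta_j$ is constant, we get
$$a_\bh(\blambda)\doteq\sum_j(j-1)\beta_j(\blambda)\doteq-\sum_{i=1}^{\ell N}\big(\beta_1(\blambda)+\cdots+\beta_i(\blambda)\big).$$
If $\bmu\prec_\bh\blambda$, Corollary \ref{dom} now gives $a_\bh(\bmu)\leq a_\bh(\blambda)$, with equality only if $\beta_j(\bmu)=\beta_j(\blambda)$ for all $j$. But \eqref{beads} shows that $\sum_j\beta_j(\blambda)^2\doteq\frac{2|h|}{\ell}c_\bh(\blambda)$, so equality would contradict Theorem \ref{main}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem{CS} X.~Chen and R.~P.~Stanley, \emph{A formula for the specialization of skew Schur functions}, Ann. Comb. \textbf{20} (2016), 539--548.

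\bibitem{CGG} M.~Chlouveraki, I.~Gordon and S.~Griffeth, \emph{Cell modules and canonical basic sets for Hecke algebras from Cherednik algebras}, Contemp. Math. \textbf{562} (2012), 77--89.

\bibitem{CBH} W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem{DG} C.~Dunkl and S.~Griffeth, \emph{Generalized Jack polynomials and the representation theory of rational Cherednik algebras}, Selecta Math. \textbf{16} (2010), 791--818.

\bibitem{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

\bibitem{GJ} M.~Geck and N.~Jacon, \emph{Representations of Hecke algebras at roots of unity}, Springer, 2011.

\bibitem{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier, \emph{On the category $\mathcal{O}$ for rational Cherednik algebras}, Invent. Math. \textbf{154} (2003), 617--651.

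\bibitem{baby} I.~Gordon, \emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. \textbf{35} (2003), 321--336.

\bibitem{Gor} I.~G.~Gordon, \emph{Quiver varieties, category $\mathcal{O}$ for rational Cherednik algebras, and Hecke algebras}, Int. Math. Res. Pap. (2008), arXiv:math/0703150.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{Ker} S.~Kerov, \emph{A $q$-analog of the hook walk algorithm for random Young tableaux}, J. Algebraic Combin. \textbf{2} (1993), 383--396.

\bibitem{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem{Korb} D.~Korb, \emph{Order on the fixed points of the Gieseker variety with respect to the torus action}, arXiv:1312.3025.

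\bibitem{Lib} E.~Liboz, \emph{Orderings on Calogero-Moser partition of imprimitive groups}, arXiv:1304.7952.

\bibitem{Los} I.~Losev, \emph{On categories $\mathcal{O}$ for quantized symplectic resolutions}, arXiv:1502.00595.

\bibitem{Maf} A.~Maffei, \emph{A remark on quiver varieties and Weyl groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 649--686.

\bibitem{Mar} M.~Martino, \emph{Stratifications of Marsden-Weinstein reductions for representations of quivers and deformations of symplectic quotient singularities}, Math. Z. \textbf{258} (2008), 1--28.

\bibitem{Nak} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem{NakR} H.~Nakajima, \emph{Reflection functors for quiver varieties and Weyl group actions}, Math. Ann. \textbf{327} (2003), 671--721.

\bibitem{Prz} T.~Przezdziecki, \emph{The combinatorics of $\C^*$-fixed points in generalized Calogero-Moser spaces and Hilbert schemes}, arXiv:1610.03920.

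\end{thebibliography}
\end{document}
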